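\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{Extinction in a lattice model for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive finite time extinction and instantaneous extinction for the fast diffusion equation $\partial_tu=\nabla\cdot(u^{m-1}\nabla u)$ on $\R^d$ from a conservative particle system, the zero-range process on $\Z^d$ started from a dense cloud. For all $d$ and all $-1<m<1$ the process selects the maximal solution. For every exponent in this range at which extinction occurs, we find the exact asymptotics of the time at which the last large pile disappears. In the plane with logarithmic rates the limit is the instantaneously complete Ricci flow, and a dense cloud of $N$ particles of any shape vanishes at time $N/4\pi$. When the equation has no solution, the cloud follows a Hele-Shaw flow on a shorter time scale.
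\end{abstract}

\maketitle

\section{Introduction}

Let $m<1$ and let $u_0\ge0$ be integrable on $\R^d$. The Cauchy problem for the \emph{fast diffusion equation} (FDE) reads
\begin{equation}\label{fde}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u),\qquad u(0,\cdot)=u_0 .
\end{equation}
This is a conservation law, but the diffusivity is so large at low density that mass can escape to infinity. Put $m_c=(d-2)/d$. If $0<m<m_c$, bounded solutions vanish after a finite time. If $d=2$ and $m=0$, then \eqref{fde} is the Ricci flow of the metric $u|dx|^2$. It has infinitely many solutions, all of which lose mass at rate at least $4\pi$. If $m\le0$ and $m<m_c$ there is no solution, and the natural approximations tend to zero at every positive time. This is called \emph{instantaneous extinction}. We refer to \cite{V06} for the theory.

Microscopic derivations of nonlinear diffusions of power type have been carried out on the torus. For the porous medium equation, see \cite{ES,FIS} and the work of Gess and Heydecker \cite{GH1,GH2} on zero-range processes at high density. Hern\'andez, Jara and Valentim \cite{HJV} obtained the FDE with $m=-1$ on the circle, for short times and smooth positive data. Gon\c calves, Nahum and Simon \cite{GNS} obtained $0<m<2$ on the circle from exclusion processes. On a torus mass is conserved, so extinction cannot be seen there. In \cite[Section 7]{HJV} the problem is posed of deriving the FDE on $\R^d$ and of explaining both kinds of extinction at the level of particles. The purpose of this article is to solve that problem for finite mass and $-1<m<1$, in every dimension.

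The model is the zero-range process on $\Z^d$. A site with $k$ particles sends one of them to each neighbour at rate $g(k)$, where $g(k+1)-g(k)\approx k^{m-1}$. We start with about $Ku_0(x/n)$ particles at $x$, where $n,K\to\infty$, and call $N$ their total number. We show that at times of order $n^2K^{1-m}$ the rescaled configuration converges to the \emph{maximal} solution of \eqref{fde}, with no relation between $K$ and $n$.

Particles are never destroyed, so extinction must mean that the large piles disappear. Let $\tau$ be the first time at which no site holds more than a fixed large power of $\log N$ particles. Our main result, Theorem \ref{t.main}, says that for $K=n^\alpha$ with any $\alpha>0$,
\begin{equation}\label{table}
\tau\sim
\begin{cases}
T(u_0)\,n^2K^{1-m}, & d\ge3,\quad 0<m<m_c,\\[4pt]
\dfrac{n^2K}{g(K)}\,\max\,(-\Delta)^{-1}u_0, & d\ge3,\quad -1<m\le0,\\[10pt]
\dfrac{N\log K}{4\pi\,g(K)}, & d=2,\quad -1<m\le0,
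\end{cases}
\end{equation}
where $T(u_0)$ is the extinction time of \eqref{fde}. These are all the pairs $(d,m)$ with $-1<m<1$ for which extinction occurs.

We also describe how the cloud disappears. In the first case, the mass lost by the equation becomes a gas of isolated particles, which obeys the heat equation on a larger scale. For $d=2$ and $m=0$, a dense cloud of any shape loses particles at rate $4\pi$, so that $\tau\sim N/4\pi$. In the remaining cases $\tau\ll n^2K^{1-m}$, which is why extinction looks instantaneous. On the shorter scale the cloud is eroded from outside by a Hele-Shaw flow. This last limit also holds for the constant rate model of \cite{HJV} in every dimension $d\geq2$.

The main difficulty is that the outcome is decided far from the cloud, where the density falls from $K$ to order one over scales that the limit equation does not see. Also, $\tau$ depends on every single site. Our basic tool is a \emph{comparison estimate}, which bounds the process from either side by time-dependent product measures. As in the method of Marahrens, Menegaki and Mouhot \cite{MMM}, it starts from Duhamel's formula and the basic coupling. The new point is that the error is an explicit one-sided sum of single-site terms. It vanishes in the empty region of a subsolution, and it is smaller than any power of $N$ for suitable supersolutions. No block estimate or spectral gap is needed.

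Several other ideas are borrowed. Our bounds for the discrete FDE use the scaling argument of B\'enilan and Crandall \cite{BC2}. In the plane they also use the inequality of Brezis and Merle \cite{BM}, and give a lattice counterpart of the smoothing estimate of Topping and Yin \cite{TY}. The rate $4\pi$ for point masses in the PDE is due to V\'azquez \cite{V07}. The Hele-Shaw limit uses an $H^{-1}$ distance, as in \cite{ES,FIS}, to a piecewise linear flow of the kind found on a fixed graph in \cite{ABCJ}. The description of a contracting bubble by its potential goes back to Entov and Etingof \cite{EE}. Related limits for \emph{growing} clusters are proved in \cite{GQ,LP}.

The paper is arranged as follows. Section \ref{s.results} fixes the notation and states the results. Section \ref{s.ext} proves the theorems on the extinction time, using results that are established later. The comparison estimate and the concentration inequality behind it are in Section \ref{s.comp}. Sections \ref{s.max} and \ref{s.hs} contain the two hydrodynamic limits, and Section \ref{s.disc} treats the discrete FDE. Section \ref{s.comments} lists what remains open.

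\section{Notation and results}\label{s.results}

\subsection{The model}
We write $\Delta$ both for the Laplacian on $\R^d$ and for $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ on $\Z^d$. On $\Z^d$, the norms $\|\cdot\|_q$ and the product $\ip{\cdot}{\cdot}$ refer to counting measure. The ball of radius $r$ around $0$ is $B_r$. For $f:\mathbb N_0\to\R$ put $Df(k)=f(k+1)-f(k)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The constants $c,C$ do not depend on $n,K,N$.

Let $0=g(0)<g(1)\le g(2)\le\cdots$, with $g(k)\le g^*k$ for some $g^*$. The zero-range process $(\eta_t)$ is the Markov chain on configurations $\eta:\Z^d\to\mathbb N_0$ with finitely many particles whose generator is
\[
\mc LF(\eta)=\sum_x\sum_{y\sim x}g(\eta(x))\{F(\eta-\delta_x+\delta_y)-F(\eta)\}.
\]
For $-1<m<1$ we consider the hypothesis
\begin{equation}\tag{H$_m$}
Dg(k)=k^{m-1}\big(1+O(k^{-\kappa})\big)\quad\text{as }k\to\infty,\text{ for some }\kappa>0 .
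\end{equation}
Examples are $k^m/m$ for $m>0$, $\log(1+k)$ for $m=0$, and $(1-(1+k)^m)/|m|$ for $m<0$. After decreasing $\kappa$, there is a function $\Phi$ on $(0,\infty)$ with
\begin{equation}\label{Phi}
\Phi'(r)=r^{m-1},\qquad g(k)=\Phi(k)+O(k^{m-\kappa}),\qquad \Phi(0+)<0 .
\end{equation}
For $m>0$ take $\Phi(r)=(r^m-1)/m$. For $m\le0$ the additive constant is determined by $g$. In all cases $\Phi<g(\infty)$, and $\Phi(\mu r)-\mu^m\Phi(r)$ does not depend on $r$.

Given $n$ and $K=K_n$, we set
\[
\hat\eta(x)=K^{-1}\eta(\lfloor nx\rfloor)\quad(x\in\R^d),\qquad \theta=n^2K^{1-m},\qquad N=\|\eta_0\|_1 .
\]
The initial configuration $\eta_0$ is deterministic and depends on $n$. Random initial states are covered by conditioning.

Let $\mc G$ be the fundamental solution of $-\Delta$ on $\R^d$, with $\mc G=-\frac1{2\pi}\log|x|$ for $d=2$. We use the following standard facts on random walks \cite{LL}. For $d\ge3$, the kernel of $G=(-\Delta)^{-1}$ on $\Z^d$ is positive and asymptotic to $\mc G$. For $d=2$ and $0<\lambda\le1$, the kernel of $G_\lambda=(\lambda-\Delta)^{-1}$ is positive and, by the local limit theorem,
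\begin{equation}\label{green}
\|G_\lambda\|_1=\frac1\lambda,\qquad G_\lambda(x)=\frac1{2\pi}\log_+\frac1{\sqrt\lambda\,(1+|x|)}+O(1).
\end{equation}

\subsection{Product measures and attractiveness}
For $0\le\phi<g(\infty)$, let $\nu_\phi$ be the law on $\mathbb N_0$ proportional to $\phi^k/(g(1)\cdots g(k))$. If $\xi\sim\nu_\phi$, then
\begin{equation}\label{ibp}
E[g(\xi)f(\xi)]=\phi\,Ef(\xi+1),\qquad \phi\,\partial_\phi Ef(\xi)=\Cov(\xi,f(\xi)).
\end{equation}
In particular $\nu_\phi$ is stochastically increasing in $\phi$. When $\phi$ is a function of the site, $\nu_\phi$ denotes the product measure.

Since $g$ is nondecreasing, two copies of the process can be coupled so that
\begin{equation}\label{coupling}
t\mapsto\|(\eta_t-\zeta_t)_+\|_1\quad\text{and}\quad t\mapsto\|(\zeta_t-\eta_t)_+\|_1\quad\text{are nonincreasing.}
\end{equation}
This is the basic coupling \cite[Section 2.5]{KL}. It also applies to the process $\eta^\Lambda$ in which particles are removed on leaving a set $\Lambda$.

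\subsection{The hydrodynamic limit: maximal solutions}
Let $0\le u_0\in C_c^\infty(\R^d)$. With initial datum $u_0+\epsilon$, problem \eqref{fde} is uniformly parabolic and has a smooth solution $u^\epsilon\ge\epsilon$. The function $u^\epsilon-\epsilon$ and its derivatives decay rapidly in space, locally uniformly in time. The decreasing limit $u=\lim_{\epsilon\to0}u^\epsilon$ is the \emph{maximal solution}. We keep this name when $u$ vanishes for all $t>0$. The map $u_0\mapsto u(t)$ is an order-preserving contraction in $L^1$, and so extends to all integrable $u_0\ge0$.

The following facts are known. See \cite{BC1,HP,BV} for $m>0$, \cite{ERV,DP,RVE,V92} for $m\le0$, and the account in \cite{V06}.

\begin{proposition}\label{p.pde}
Let $-1<m<1$, and let $u_0\ge0$ be nonzero, bounded and compactly supported. There is $T=T(u_0)\in[0,\infty]$ such that $u$ is a positive smooth solution on $(0,T)\times\R^d$ and $u(t)=0$ for $t>T$. If $T>0$, then $u\in C([0,\infty);L^1)$ and its mass is nonincreasing. We have $T=0$ if $m\le0$ and $m<m_c$; $0<T<\infty$ if $0<m<m_c$; $T=\frac1{4\pi}\int u_0$ if $d=2$ and $m=0$; and $T=\infty$ otherwise.
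\end{proposition}

For $d=2$ and $m=0$, the maximal solution is the instantaneously complete Ricci flow of \cite{GT}.

\begin{theorem}\label{t.hydro}
Let $d\ge1$ and assume \textup{(H$_m$)}. Let $K\to\infty$ at any speed, and let $\hat\eta_0\to u_0$ in $L^1(\R^d)$. Then for all $t,R>0$,
\[
\lim_{n\to\infty}\E\,\|\hat\eta_{t\theta}-u(t)\|_{L^1(B_R)}=0,
\]
where $u$ is the maximal solution.
\end{theorem}

The next result locates the lost mass. Let $\mathfrak h_s$ be the centred Gaussian law on $\R^d$ with covariance $2sI$.

\begin{theorem}\label{t.gas}
In Theorem \ref{t.hydro}, assume also that $0<m<m_c$, and put $M(t)=\int u(t)$. Then, in probability,
\[
\frac{\|(\eta_{t\theta}-1)_+\|_1}{Kn^d}\to M(t),
\]
and, for the weak topology of measures,
\[
\frac1{Kn^d}\sum_x\eta_{t\theta}(x)\,\delta_{x/\sqrt\theta}\ \to\ M(t)\,\delta_0-\int_0^t\mathfrak h_{g(1)(t-s)}\,dM(s).
\]
\end{theorem}

\subsection{The hydrodynamic limit: instantaneous extinction}
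We now assume one of the following, and define $\gamma$ accordingly.
\begin{itemize}
\item[(B)] $d\ge2$, $\gamma=g(\infty)<\infty$, and $\gamma-g(k)=O(k^{-\kappa})$ for some $\kappa\in(0,1)$.
\item[(L)] $d\ge3$, (H$_0$) holds, and $\gamma=\log K$.
\end{itemize}
These cover all the cases with $T=0$. Case (B) also includes $g(k)=\mathbf 1(k\ge1)$. Define
\[
\theta_*=\frac{n^2K}\gamma,\quad T_*=\max\mc G*u_0\quad(d\ge3);\qquad
\theta_*=\frac{n^2K\log K}\gamma,\quad T_*=\frac1{4\pi}\int u_0\quad(d=2).
\]
For compactly supported $u_0\in L^d$ and $t>0$, we look for $0\le\bar u\le u_0$ such that $V=\mc G*(u_0-\bar u)$ satisfies
\begin{equation}\label{hs}
\begin{cases}
V\le t,\text{ with equality on }\supp\bar u, & d\ge3,\\
V=\sup V\text{ on }\supp\bar u,\quad \int\bar u=(\int u_0-4\pi t)_+, & d=2.
\end{cases}
\end{equation}
By Lemma \ref{l.obstacle} there is a unique solution $\bar u(t)$. It vanishes exactly when $t\ge T_*$. Before that time $\bar u(t)=u_0\mathbf 1(V=\sup V)$, because $\Delta V=0$ almost everywhere on a level set. Thus the cloud shrinks while its interior does not change. Problem \eqref{hs} is the weak form of a contracting Hele-Shaw bubble with pressure $\partial_tV$.

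\begin{theorem}\label{t.hs}
Assume \textup{(B)} or \textup{(L)}, and let $K\to\infty$ at any speed. Let $\eta_0$ be supported in $B_{Rn}$ for a fixed $R$, with $\hat\eta_0\to u_0\neq0$ weakly in $L^d(\R^d)$. Then for $t>0$ and $F\in C_c(\R^d)$,
\[
\frac1{Kn^d}\sum_xF(x/n)\,\eta_{t\theta_*}(x)\to\int F\,\bar u(t)\qquad\text{in probability.}
\]
\end{theorem}

\subsection{The extinction time}
Under (H$_m$), a constant $b_0=b_0(g)$ is defined in Section \ref{s.comp}. Fix any $b>b_0$ and put
\[
a_N=(\log N)^b,\qquad \tau=\inf\{t\ge0:\|\eta_t\|_\infty\le a_N\}.
\]
Our main result is the following.

\begin{theorem}\label{t.main}
Assume \textup{(H$_m$)}, with $(d,m)$ as in one of the lines of \eqref{table}. Let $K=n^\alpha$ with $\alpha>0$. Suppose that $\eta_0\le CK\mathbf 1_{B_{Rn}}$ for fixed $C,R$, and that $\hat\eta_0\to u_0\ne0$ in $L^1(\R^d)$. Then the ratio of the two sides of \eqref{table} tends to $1$ in probability.
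\end{theorem}

The transition is abrupt. If $t_n$ is the right side of \eqref{table} and $0<\delta<1$, then w.h.p.\ the largest pile is of order $K$ at time $(1-\delta)t_n$ and at most $a_N$ at time $(1+\delta)t_n$.

In the case of the Ricci flow, no limiting profile is needed.

\begin{theorem}\label{t.ricci}
Let $d=2$, assume \textup{(H$_0$)}, and fix $0<a<1/2$. Let $\eta_0$ be any configuration of $N$ particles in $B_{N^a}$. Then, in probability as $N\to\infty$,
\[
\frac1N\|(\eta_{tN}-a_N)_+\|_1\to(1-4\pi t)_+\quad\text{for each }t>0,\qquad\frac\tau N\to\frac1{4\pi}.
\]
\end{theorem}

\section{The extinction time}\label{s.ext}

Here we prove Theorems \ref{t.main} and \ref{t.ricci} from Theorems \ref{t.hydro}--\ref{t.hs} and three lemmas, all of which are proved later. Assume (H$_m$) and let $A=(\log N)^{b_0}$. Consider the discrete FDE with background density $A$:
\begin{equation}\label{ode}
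\dot v_t=\Delta\Phi(v_t)\ \text{ on }\Z^d,\qquad v_t=A+w_t,\qquad w_0\ge0,\quad\|w_0\|_1\le N .
\end{equation}
The first lemma says that it controls the largest pile.

\begin{lemma}\label{l.transfer}
Given $\delta>0$, the following holds for all large $N$. Let $\eta_0$ have at most $N$ particles, and let $v$ solve \eqref{ode} with $w_0=(\eta_0-A)_+$. If $0\le(1+\delta)s\le t\le N^2$, then
\[
\mathbb P\big(\|\eta_t\|_\infty>2\|v_s\|_\infty\big)\le1/N .
\]
\end{lemma}

\begin{lemma}\label{l.decay}
There is $C$ such that, for large $N$, every solution of \eqref{ode} satisfies $\|v_t\|_\infty\le CA$ in each of the following cases.
\begin{itemize}
\item[(a)] $0<m<m_c$, $p=d(1-m)/2$, and $t\ge C\|w_0\|_p^{1-m}+C(A^{p-1}N)^{2/d}\log N$.
\item[(b)] $d\ge3$, $m=0$, and $t\ge\|Gw_0\|_\infty/\log H+(AH)^{1-2/d}N^{2/d}$ for some $H\ge2$.
\item[(c)] $d\ge3$, $m<0$, and $t\ge CA^{-m}\|Gw_0\|_\infty$.
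\item[(d)] $d=2$, $m<0$, and $t\ge CA^{-m}\|w_0\|_1\log N$.
\item[(e)] $d=2$, $m=0$, and $t\ge\|w_0\|_1/4\pi+\delta N$. Here $C$ depends on $\delta>0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l.rest}
In the setting of Theorem \ref{t.main}, let $m\le0$, $m<m_c$ and $t>T_*$. Put $w=(\eta_{t\theta_*}-A)_+$. Then, in probability, $A^{-m}\|Gw\|_\infty=o(n^2K)$ if $d\ge3$, and $A^{-m}\|w\|_1=o(N)$ if $d=2$.
\end{lemma}

The strong Markov property at $\tau$ and Lemma \ref{l.transfer} with $s=0$ show that, for deterministic $t_N\le N^2$,
\begin{equation}\label{lower}
\|\eta_{t_N}\|_\infty>2a_N\ \text{ w.h.p.}\quad\Longrightarrow\quad\tau>t_N\ \text{ w.h.p.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.ricci}]
Write $X=\|(\eta_{tN}-a_N)_+\|_1$. Fix $0<\delta<t/2$, and choose $\zeta_0\le\eta_0$ with
\[
N'=\min\{N,\lfloor4\pi(t-2\delta)N\rfloor\}
\]
particles. By Lemmas \ref{l.decay}(e) and \ref{l.transfer}, $\|\zeta_{tN}\|_\infty\le 2CA\le a_N$ w.h.p. Then \eqref{coupling} gives $X\le N-N'$. This is the required upper bound on $X$. If $t>1/4\pi$ and $\delta$ is small, then $N'=N$, and so $\tau\le tN$ w.h.p.

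For the lower bound let $r=N^a$, let $f$ be the uniform probability on $B_r\cap\Z^2$, and put $\psi=G_\lambda f$ with $\lambda=a_N/N$. By \eqref{green}, $\psi\le\ell+C$ everywhere and $\psi\ge\ell-C$ on $B_r$, where
\[
\ell=\frac1{4\pi}\log\frac N{a_Nr^2}=\frac{1+o(1)}{4\pi}\log\frac N{r^2}.
\]
We have $\Delta\psi\ge-f$ and $g(k)\le\log(1+k)+C$. By Jensen's inequality,
\[
\mc L\ip\psi\eta=\ip{\Delta\psi}{g(\eta)}\ge-\ip f{g(\eta)}\ge-\log(N/r^2)-C .
\]
The martingale part of $\ip\psi{\eta_{tN}}$ has variance at most $2tNg(N)\ip\psi{-\Delta\psi}=O(N\log^2N)$. Since $a_N\|\psi\|_1=N$, we get w.h.p.
\[
(\ell+C)X+N\ge\ip\psi{\eta_{tN}}\ge\ell N-tN\log(N/r^2)-CN .
\]
Hence $X\ge(1-4\pi t-o(1))N$. For $t<1/4\pi$, this bound with $b+1$ in place of $b$ gives $\|\eta_{tN}\|_\infty>2a_N$ w.h.p. Now apply \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The case $d=2$, $m=0$ follows from Theorem \ref{t.ricci}, because $n\asymp N^{1/(2+\alpha)}$ and $g(K)\sim\log K$. In the other cases put $(S,\Theta)=(T,\theta)$ if $m>0$, and $(S,\Theta)=(T_*,\theta_*)$ if $m\le0$. We must show that $\tau/\Theta\to S$. Note that $\Theta=o(N^2)$.

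If $0<t<S$, Theorem \ref{t.hydro} or Theorem \ref{t.hs} shows that w.h.p.\ a ball of radius $O(n)$ holds at least $cN$ particles at time $t\Theta$. So $\|\eta_{t\Theta}\|_\infty\ge cK$, and $\tau>t\Theta$ w.h.p.\ by \eqref{lower}.

Let $t>S$, and start \eqref{ode} from $w_0=(\eta_{t\Theta}-A)_+$. We claim that the time required in Lemma \ref{l.decay} is $o(\Theta)$ in probability.

Suppose $m>0$, so that $p>1$. Theorem \ref{t.gas} gives $\|w_0\|_1=o(N)$. Lemma \ref{l.transfer} with $s=0$ gives $\|w_0\|_\infty\le CK$ w.h.p. Since $(1-m)/p=2/d$ and $\theta\asymp(K^{p-1}N)^{2/d}$, both terms in (a) are $o(\theta)$. For $m\le0$, the claim follows from Lemma \ref{l.rest} and cases (b)--(d), with $H=\sqrt K$ in (b).

By the Markov property and Lemma \ref{l.transfer}, for each $\delta>0$ we have $\|\eta_{(t+\delta)\Theta}\|_\infty\le 2CA\le a_N$ w.h.p. This completes the proof.
\end{proof}

\section{The comparison estimate and concentration inequalities}\label{s.comp}

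For $\xi\sim\nu_\phi$ define the weights $\omega_\phi(k)=\partial_\phi P(\xi>k)\ge0$. By \eqref{ibp},
\begin{equation}\label{weights}
\phi\,\omega_\phi(k)=\Cov(\mathbf 1(\xi>k),\xi),\qquad\sum_k\omega_\phi(k)Dg(k)=\partial_\phi Eg(\xi)=1 .
\end{equation}
For real $X,Y$ put
\[
\mc R^\pm(\phi,X,Y)=\sum_{k\ge0}\omega_\phi(k)\big(\pm[Dg(k)X-Y]\big)_+ .
\]
Thus $\mc R^+$ is nondecreasing and $\mc R^-$ is nonincreasing in $X$.

\begin{proposition}[Comparison estimate]\label{p.comp}
Let $\phi_s(x)\in[0,g(\infty))$ be Lipschitz in $s\in[0,t]$ for each $x\in\Z^d$. Write $\xi_s\sim\nu_{\phi_s}$ and $\mc R_s^\pm=\mc R^\pm(\phi_s,\Delta\phi_s,\dot\phi_s)$. Let $\Lambda\supset\supp\eta_0$ be finite, and take all norms over $\Lambda$. For any $\ell:\Lambda\to[0,\infty]$,
\begin{equation}\label{up}
\E\|(\eta^\Lambda_t-\ell)_+\|_1\le E\|(\xi_t-\ell)_+\|_1+E\|(\eta_0-\xi_0)_+\|_1+\int_0^t\|\mc R^+_s\|_1\,ds .
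\end{equation}
If $\phi$ vanishes outside $\Lambda$ and $\ell$ is finite, then also
\begin{equation}\label{down}
\E\|(\ell-\eta^\Lambda_t)_+\|_1\le E\|(\ell-\xi_t)_+\|_1+E\|(\xi_0-\eta_0)_+\|_1+\int_0^t\|\mc R^-_s\|_1\,ds .
\end{equation}
\end{proposition}

The processes $\eta^\Lambda$ and $\eta$ agree until a particle leaves $\Lambda$. So we may let $\Lambda\uparrow\Z^d$ and use these bounds for $\eta$.

\begin{proof}
Replacing $\phi$ by $\phi\mathbf 1_\Lambda$ decreases $\Delta\phi$ on $\Lambda$. Hence we may assume that $\phi$ vanishes outside $\Lambda$ in \eqref{up} as well.

Write $D_xF(\eta)=F(\eta+\delta_x)-F(\eta)$. Let $\mc F$ be the class of functions with $0\le D_xF\le1$ for all $x\in\Lambda$. By \eqref{coupling}, the semigroup $P_t$ of $\eta^\Lambda$ preserves $\mc F$. By \eqref{ibp}, its generator satisfies
\[
\nu_\phi(\mc L^\Lambda F)=\sum_{x\in\Lambda}\Delta\phi(x)\,\nu_\phi(D_xF).
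\]
Fix $F\in\mc F$ and put $F_s=P_{t-s}F$. These functions grow at most linearly and $\nu_\phi$ has exponential tails. So for almost every $s$,
\[
\frac d{ds}\nu_{\phi_s}(F_s)=\sum_{x\in\Lambda}\big\{\dot\phi(x)\,\partial_{\phi(x)}\nu_\phi(F_s)-\Delta\phi(x)\,\nu_\phi(D_xF_s)\big\}.
\]
Fix $x$ and omit it from the notation. Let $f(k)$ be the integral of $F_s$ over the other coordinates, with $k$ particles at $x$. Then $0\le Df\le1$. By \eqref{ibp}, $\phi\,E[Df(\xi)]=\Cov(g(\xi),f(\xi))$. For $\phi>0$ the term at $x$ therefore equals
\[
\frac1\phi\Cov\big(\dot\phi\,\xi-\Delta\phi\,g(\xi),f(\xi)\big)
=\sum_k\big[\dot\phi-Dg(k)\Delta\phi\big]\frac{\Cov(\mathbf 1(\xi>k),f(\xi))}\phi .
\]
Both $f(k)$ and $k-f(k)$ are nondecreasing, so both have nonnegative covariance with $\mathbf 1(\xi>k)$. By \eqref{weights}, the last fraction lies in $[0,\omega_\phi(k)]$. Thus the term at $x$ lies in $[-\mc R^+,\mc R^-]$. By continuity this also holds for $\phi=0$. Integration gives
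\[
-\int_0^t\|\mc R_s^-\|_1\,ds\le\nu_{\phi_0}(P_tF)-\nu_{\phi_t}(F)\le\int_0^t\|\mc R_s^+\|_1\,ds .
\]
Finally $P_tF(\eta)-P_tF(\zeta)\le\|(\eta-\zeta)_+\|_1$. Take $F=\|(\eta-\ell)_+\|_1$ for \eqref{up} and $F=-\|(\ell-\eta)_+\|_1$ for \eqref{down}.
\end{proof}

The next lemma is where $m>-1$ is used.

\begin{lemma}\label{l.conc}
Under \textup{(H$_m$)} there is $\beta\in(0,1)$ such that, for all large $r$ and $\xi\sim\nu_{\Phi(r)}$,
\begin{equation}\label{conc}
E\big[(r+\xi)^2;\ |\xi-r|>r^{1-\beta}\big]\le e^{-r^\beta},
\end{equation}
and for all real $X,Z$,
\begin{equation}\label{res}
\mc R^\pm(\Phi(r),X,r^{m-1}Z)\le\big(\pm(X-Z)+r^{-\beta}|Z|\big)_++e^{-r^\beta}(|X|+|Z|).
\end{equation}
Moreover, for all $r$ with $\Phi(r)\geq0$,
\begin{equation}\label{crude}
E\xi\le Cr,\qquad\mc R^-(\Phi(r),X,r^{m-1}Z)\le CZ_++|X| .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta>0$ with $2\beta<\kappa$ and $8\beta<1+\min(m,0)$. Put $\epsilon=r^{-2\beta}$, $\phi=\Phi(r)$ and $J=\{k:|k-r|\le\epsilon r\}$.

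By \eqref{Phi} and the monotonicity of $g$, we have $g(k)-\phi\ge c\epsilon r^m$ for $k\ge(1+\epsilon/2)r$, and $\phi-g(k)\ge c\epsilon r^m$ for $k\le(1-\epsilon/2)r$. Also $c\le\phi\le Cr^{\max(m,0)}\log r$. Since $\nu_\phi(k)/\nu_\phi(k-1)=\phi/g(k)$, it follows that
\[
\nu_\phi(k)\le\exp\Big(-\frac{c\,\epsilon\,r^{\min(m,0)}}{\log r}\,|k-r|\Big),\qquad k\notin J .
\]
Summing, we get $E[(r+\xi)^2;\xi\notin J]\le e^{-r^{3\beta}}$ for large $r$. This implies \eqref{conc}.

Let $h$ vanish on $J$ and satisfy $Dh=\mathbf 1_{J^c}$. Then $|h(k)|\le k+r$. By \eqref{weights} and the Cauchy--Schwarz inequality,
\[
\sum_{k\notin J}\omega_\phi(k)=\phi^{-1}\Cov(h(\xi),\xi)\le e^{-r^{2\beta}} .
\]
For $k\in J$ we have $r^{m-1}=Dg(k)(1+O(\epsilon))$. As $Dg$ is bounded and $\sum\omega_\phi Dg=1$, this proves \eqref{res}.

The same estimates show that $E\xi/r$ and $r^{m-1}\sum_k\omega_\phi(k)$ are bounded for large $r$. They are continuous on $\{\Phi\ge0\}$, which is a closed half-line that does not contain $0$. This gives \eqref{crude}.
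\end{proof}

We now set $b_0=2/\beta$ if $m\ge0$, and $b_0=2/\beta+2/|m|$ if $m<0$.

\begin{proof}[Proof of Lemma \ref{l.transfer}]
We modify $v$ so that the first term in \eqref{res} vanishes. Let $\epsilon=A^{-\beta}\le(\log N)^{-2}$. By \eqref{AB} below, $\dot v_\sigma\le v_\sigma/((1-m)\sigma)$. Also $|\dot v|\le2dN\le Nv$. Hence
\[
(\dot v_\sigma)_+\le\frac{C_0N}{2+N\sigma}\,v_\sigma
\]
for some $C_0\ge1$. Define
\[
\mu(\sigma)=(2+N\sigma)^{4C_0\epsilon},\qquad
\sigma'(t)=\frac{\mu(\sigma(t))^{m-1}}{1+\epsilon},\quad\sigma(0)=0,\qquad
\rho_t=\mu(\sigma(t))\,v_{\sigma(t)} .
\]
Uniformly for $t\le N^2$, we have $1\le\mu\le1+o(1)$ and $\sigma(t)=(1-o(1))t$. With $\iota=\mu'/\mu$, we have $\dot\rho=\mu^m(\iota v+\dot v)/(1+\epsilon)$ and $\iota v\ge4\epsilon\,\dot v_+$. Therefore
\[
\dot\rho-\epsilon|\dot\rho|\ge\frac{\mu^m}{1+\epsilon}\big[(1-\epsilon)\iota v+(1+\epsilon)\dot v-2\epsilon\,\dot v_+\big]\ge\mu^m\dot v=\Delta\Phi(\rho).
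\]
Take $\phi=\Phi(\rho)$. Since $\rho\ge A$ and $|\dot\rho|+|\Delta\Phi(\rho)|\le CN^2$, estimate \eqref{res} gives $\mc R^+\le CN^2e^{-\log^2N}$ at every site.

Let $\Lambda$ be the set of sites within distance $N^5$ of $\supp\eta_0$. Its size is polynomial in $N$. The expected number of jumps before time $N^2$ is $O(N^3)$, so $\eta_t=\eta_t^\Lambda$ with probability $1-O(N^{-2})$.

Apply \eqref{up} with $\ell=\frac32v_{\sigma(t)}$. We have $\eta_0\le v_0\le(1-\epsilon)\rho_0$ and $(1+\epsilon)\rho_t\le\ell$. By \eqref{conc}, all three terms on the right are at most $N^Ce^{-\log^2N}$. Hence $\eta_t\le2v_{\sigma(t)}$ everywhere with probability $1-O(N^{-2})$. The lemma follows, since $\sigma(t)\ge s$ and the maximum of $v$ is nonincreasing.
\end{proof}

\section{Selection of the maximal solution}\label{s.max}

\begin{proof}[Proof of Theorem \ref{t.hydro}]
Both the process and the equation contract $L^1$ distances. So we may assume that $0\neq u_0\in C_c^\infty$ and $\eta_0(x)=\lfloor Ku_0(x/n)\rfloor$. Let $\Delta_nf=n^2\sum_{|e|=1}(f(\cdot+e/n)-f)$, the sum being over $e\in\Z^d$. For a profile $\rho_s(x)=KU(s/\theta,x/n)$ we have
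\begin{equation}\label{scale}
\dot\rho=\frac K\theta\,\partial_sU,\qquad\Delta\Phi(\rho)=\frac K\theta\,\Delta_n\Phi(U).
\end{equation}

\emph{Upper bound.} Take $U=u^\epsilon$ and $\phi=\Phi(\rho)$ in \eqref{up}. Let $\ell=\rho_{t\theta}$ on $B_{2Rn}$ and $\ell=\infty$ elsewhere. Since $\rho\ge\epsilon K\to\infty$, Lemma \ref{l.conc} applies. The first two terms involve $O(n^d)$ sites, and are $o(Kn^d)$ by \eqref{conc}. The third is $o(Kn^d)$ by \eqref{res}, \eqref{scale}, Taylor's formula and the decay of the derivatives of $u^\epsilon$. Thus $\E\|(\hat\eta_{t\theta}-u^\epsilon(t))_+\|_{L^1(B_R)}\to0$. Letting $\epsilon\to0$, we may replace $u^\epsilon$ by $u$. This proves the theorem if $t\ge T$.

\emph{A regularized solution.} Let $t<T$, and choose $t_0$ with $I=[t_0,t_0+t]\subset(0,T)$. The maximal solution with datum $\mu u_0$ is $\mu u(\mu^{m-1}s)$. Order preservation and contraction give, as $\mu\downarrow1$,
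\[
\partial_su\le Cu,\qquad\|\partial_su\|_{L^1}\le C\qquad\text{on }I .
\]
Let $\chi$ be a standard mollifier of width $\delta$, and define $\tilde u$ by $\Phi(\tilde u)=\chi*\Phi(u)$. Then $\tilde u^m=\chi*u^m$, and $\Phi$ is concave. Hence
\[
\tilde u\le\chi*u,\qquad\Delta\Phi(\tilde u)=\chi*\partial_su,\qquad
\partial_s\tilde u=\tilde u^{1-m}\chi*(u^{m-1}\partial_su)\le C\tilde u .
\]
The function $f_\delta=(\partial_s\tilde u-\Delta\Phi(\tilde u))_+$ tends to zero pointwise as $\delta\to0$. It is bounded by $\chi*(Cu+|\partial_su|)$, which converges in $L^1(I\times\R^d)$. Therefore $\int_I\int f_\delta\to0$.

Fix $\delta$. We need a bound at infinity that is uniform in $n$. Let $\Gamma=-\chi*\mc G$. Then $\Delta\Gamma=\chi$, the gradient of $\Gamma$ is bounded, and $|\nabla^3\Gamma|\le Cq$, where $q(x)=(1+|x|)^{-d-1}$. For fixed $s$, the function
\[
\Phi(\tilde u)(x)-\int\big(\Gamma(x-y)-\Gamma(-y)\big)\,\partial_su(y)\,dy
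\]
is harmonic and bounded above by $C(1+|x|)$. Hence it is affine, and $|\nabla^3\Phi(\tilde u)|\le Cq*|\partial_su|$. By Taylor's formula,
\begin{equation}\label{tail}
\tilde u\le Cq*u,\qquad(\partial_s\tilde u)_++|\Delta_n\Phi(\tilde u)|\le Cq*(u+|\partial_su|).
\end{equation}
The right sides are integrable, and change by a bounded factor over unit distances in space. So their Riemann sums have uniformly small tails.

\emph{Lower bound.} Take $U(s)=\tilde u(t_0+s)$ and
\[
\phi=\Phi(\rho)_+ .
\]
Since $\Phi(0+)<0$ and $\chi*u\to0$ at infinity uniformly on $I$, the profile $\phi$ is supported in a finite set.

Where $\phi=0$, we have $\Delta\phi\ge0$, and $\dot\phi=0$ for almost every $s$. So $\mc R^-=0$ there. Where $\phi>0$, we have $\Delta\phi\ge\Delta\Phi(\rho)$, and so
\[
\mc R^-\le\mc R^-\big(\Phi(\rho),\Delta\Phi(\rho),\rho^{m-1}\dot\rho\big).
\]
On any ball $B_{R'n}$ we have $\rho\ge cK$, and \eqref{res} bounds this by $(K/\theta)(f_\delta+o(1))$. Outside that ball we use \eqref{crude} and \eqref{tail}. Letting $n\to\infty$ and then $R'\to\infty$, we get
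\[
\limsup_n\frac1{Kn^d}\int_0^{t\theta}\|\mc R^-_s\|_1\,ds\le\int_I\int f_\delta .
\]
The same splitting, with \eqref{conc} in place of \eqref{res}, gives
\[
\limsup_n\frac{E\|(\xi_0-\eta_0)_+\|_1}{Kn^d}\le\|(\tilde u(t_0)-u_0)_+\|_{L^1}\le\|\chi*u(t_0)-u_0\|_{L^1}.
\]
Now \eqref{down} with $\ell=\rho_{t\theta}\mathbf 1_{B_{2Rn}}$ yields
\[
\limsup_n\E\|(\tilde u(t_0+t)-\hat\eta_{t\theta})_+\|_{L^1(B_R)}\le\|\chi*u(t_0)-u_0\|_{L^1}+\int_I\int f_\delta .
\]
Let $\delta\to0$ and then $t_0\to0$, using the continuity of $u$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gas}]
By contraction we may again assume that $\eta_0=\lfloor Ku_0(\cdot/n)\rfloor$ with $0\neq u_0\in C_c^\infty(B_R)$. We first show that
\begin{equation}\label{alone}
\lim_{R_1\to\infty}\limsup_n\frac1{Kn^d}\,\E\sum_{|x|>R_1n}(\eta_{t\theta}(x)-1)_+=0 .
\end{equation}
Let $h(x)$ be the probability that simple random walk from $x$ hits $B_{Rn}$. Put $\phi=\Phi(2K\max u_0)\,h$. This profile is superharmonic and constant in time, so $\mc R^+=0$. It satisfies $\phi(x)\le CK^m(n/|x|)^{d-2}$.

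Under $\nu_\phi$, the mean of $(\xi-1)_+$ is $O(\phi^2)$ for small $\phi$, and $O(\phi^{1/m})$ for large $\phi$ by \eqref{crude}. So it is at most $\delta\phi+C_\delta\phi^{1/m}$ for any $\delta>0$. Apply \eqref{up} with $\ell=1$ on the annulus $R_1n<|x|\le R_2\sqrt\theta$ and $\ell=\infty$ elsewhere. The annulus contributes at most
\[
C\delta R_2^2+CC_\delta R_1^{\,d-(d-2)/m}+o(1)
\]
to \eqref{alone}, and the exponent of $R_1$ is negative. Since $\mc L\sum_x|x|^2\eta(x)\le2dg^*N$, the region $|x|>R_2\sqrt\theta$ contributes at most $C/R_2^2$. Letting $R_1\to\infty$, $\delta\to0$ and $R_2\to\infty$ in this order proves \eqref{alone}. Together with Theorem \ref{t.hydro}, this gives the first assertion.

For the second, fix $k\in\R^d$ and put $e(x)=\exp(ik\cdot x/\sqrt\theta)$ and $Y_s=\ip e{\eta_{s\theta}}/(Kn^d)$. Then $\theta\Delta e=-(|k|^2+o(1))e$, and the martingale part of $Y$ has variance $O(1/N)$. We have $|g(1)\eta-g(\eta)|\le C(\eta-1)_+$. On $B_{R_1n}$, $e\to1$ uniformly and $\sum g(\eta)=o(N)$. By \eqref{alone} and Theorem \ref{t.hydro},
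\[
\frac{\ip e{g(1)\eta_{s\theta}-g(\eta_{s\theta})}}{Kn^d}\to g(1)M(s)
\]
boundedly and in probability. It follows that
\[
Y_t=M(0)-g(1)|k|^2\int_0^t(Y_s-M(s))\,ds+o(1)
\]
in $L^1(\mathbb P)$, locally uniformly in $t$. Gronwall's lemma gives
\[
Y_t\to M(t)-\int_0^te^{-g(1)|k|^2(t-s)}\,dM(s).
\]
This is the Fourier transform of the stated limit.
\end{proof}

\section{The energy estimate and the Hele-Shaw flow}\label{s.hs}

In this section we assume the hypotheses of Theorem \ref{t.hs}. Thus $N\asymp Kn^d$ and $\|\eta_0\|_d\le CKn$. Fix $B\ge1$. For $d\ge3$ let $\Lambda=\Z^d$. For $d=2$ let
\[
\Lambda=B_L\cap\Z^2,\qquad L^2=Kn^2(\log K)^{-(B+1)/\kappa},
\]
and let $G$ be the inverse of $-\Delta$ on $\Lambda$ with zero boundary values. Products are taken over $\Lambda$, and $\|f\|_{-1}^2=\ip f{Gf}$.

\subsection*{The discrete flow}
For finite $S\subset\Lambda$, let $h_S(x)$ be the probability that the walk from $x$ hits $S$ before leaving $\Lambda$. On $\Lambda$, the function $e_S=-\Delta h_S$ is nonnegative and supported on $S$, and $Ge_S=h_S$. Define
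\[
z_0=\eta_0,\qquad\dot z_s=-e_{S_s},\qquad S_s=\{z_s>0\}.
\]
The sets $S_s$ decrease, so $z$ is well defined and has finitely many linear pieces. We have $0\le z_s\le\eta_0$, and
\begin{equation}\label{odometer}
G(\eta_0-z_s)=\int_0^sh_{S_r}\,dr\le s,\quad\text{with equality on }S_s .
\end{equation}

\begin{lemma}\label{l.obstacle}
Problem \eqref{hs} has a unique solution $\bar u(t)$. If $s_n/(\gamma\theta_*)\to t>0$, then $\hat z_{s_n}\to\bar u(t)$ weakly in $L^d$. If also $t>T_*$, then $z_{s_n}=0$ for large $n$.
\end{lemma}

\begin{proof}
Let $\bar u,\bar u'$ be two solutions, with potentials $V,V'$. For $d\ge3$, \eqref{hs} gives $\int(t-V)(\bar u'-\bar u)\ge0$. Adding the symmetric inequality, we find
\[
\int(\bar u'-\bar u)\,\mc G*(\bar u'-\bar u)\le0,
\]
so $\bar u=\bar u'$. For $d=2$ the masses agree. If they are positive, the same argument applies with $\sup V$ in place of $t$, since the logarithmic energy is positive definite on functions of mean zero.

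Let $\bar u$ be a weak limit point of $\hat z_{s_n}$, and pass to a subsequence. Then $0\le\bar u\le u_0$, and each point of $\supp\bar u$ is a limit of points of $S_{s_n}/n$.

For $d\ge3$, the kernel $n^{d-2}G(\lfloor nx\rfloor,\lfloor n\cdot\rfloor)$ tends to $\mc G(x-\cdot)$ in $L^{d/(d-1)}_{\rm loc}$, locally uniformly in $x$. Hence $G(\eta_0-z_{s_n})(\lfloor nx\rfloor)/(Kn^2)\to V(x)$ locally uniformly, and \eqref{odometer} gives \eqref{hs}. If $S_{s_n}\ne\emptyset$ infinitely often, then $t=\max V\le T_*$.

For $d=2$, the asymptotics of the potential kernel \cite[Chapter 4]{LL} give the same convergence for $G-\frac1{2\pi}\log(L/n)$. With $M_n=\|\eta_0-z_{s_n}\|_1/(Kn^2)$, we obtain, locally uniformly,
\[
\frac{G(\eta_0-z_{s_n})(\lfloor nx\rfloor)}{Kn^2}=\frac{M_n}{2\pi}\log\frac Ln+V(x)+o(1).
\]
By \eqref{odometer}, $V=\sup V$ on $\supp\bar u$. Since $\log(L/n)\sim\frac12\log K$, we also get $M_n\le4\pi t+o(1)$, with equality whenever $S_{s_n}\ne\emptyset$. This gives the mass condition in \eqref{hs}. It also shows that $S_{s_n}\ne\emptyset$ infinitely often forces $t\le T_*$.
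\end{proof}

\subsection*{The energy estimate}

\begin{proposition}\label{p.energy}
For $t>0$ there are random times $\sigma$, with $\sigma/(\gamma\theta_*)\to t$ in probability, such that
\[
\E\|\eta_{t\theta_*}-z_\sigma\|_{-1}^2\le\epsilon_nK^2n^{d+2},\qquad\epsilon_n\to0 .
\]
In case \textup{(B)}, $\epsilon_n\le C(\log K)^{-B}$.
\end{proposition}

\begin{proof}
\emph{The case $d\ge3$.} Take $\sigma=t\gamma\theta_*$ and $Q_s=\frac12\|\eta_s-z_{\gamma s}\|_{-1}^2$, so that $Q_0=0$. For neighbours $x,y$ we have $\frac12\|\delta_x-\delta_y\|_{-1}^2=1/2d$. Also $h_S=1$ on $\supp z$. So the drift of $Q$ is
\begin{align*}
&-\ip{g(\eta)}{\eta-z}+\|g(\eta)\|_1+\gamma\ip{h_S}{\eta-z}\\
&\qquad=\ip z{g(\eta)-\gamma}+\sum_x\big[\gamma h_S\,\eta-g(\eta)(\eta-1)\big](x).
\end{align*}
In case (B) the first term is nonpositive. In case (L) we have $g(k)\le\gamma+C+C(k/K)^{1-1/d}$, and H\"older's inequality bounds that term by $CN=o(\gamma N)$.

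Put $k_0=\sqrt K$ in case (B) and $k_0=K/\log K$ in case (L). For $k\ge k_0$ we have $g(k)(k-1)\ge(1-\epsilon)\gamma k$, with $\epsilon=O(K^{-\kappa/2})$ and $\epsilon=o(1)$ respectively. So sites with $\eta\ge k_0$ contribute at most $\epsilon\gamma N$ to the sum.

Let $\ell=(K/k_0)^{1/(2d)}$. Outside $B_{\ell n}$ we have $h_S\le C\ell^{2-d}$. The remaining sites therefore contribute at most
\[
C\gamma\big(k_0(\ell n)^d+\ell^{2-d}N\big)\le C\gamma N/\ell .
\]
Since $\gamma N\theta_*\asymp K^2n^{d+2}$, integration in time gives the result.

\emph{The case $d=2$.} We may rescale time so that $\gamma=1$. Let $H_s$ be the harmonic function on $\Lambda$ with boundary values $1-g(\eta_s)$. Then $0\le H_s\le1$. We run the discrete flow with the clock
\[
\sigma_s=\int_0^sH_r(0)\,dr .
\]
Let $Q_s=\frac12\|\eta_s-z_{\sigma_s}\|_{-1}^2$. On $\Lambda$ we have $G\Delta g(\eta)=1-g(\eta)-H$. A jump changes $\eta|_\Lambda$ by a function with $\|\cdot\|_{-1}\le1$. Hence the drift of $Q$ is at most
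\[
\ip{\eta-z}{H(0)h_S-H}+\ip\eta{1-g(\eta)}+CL^2 .
\]
The gradient estimate for harmonic functions gives $|H(0)h_S-H|\le Cn/L$ on $S\subset B_{Rn}$. The function $H(0)h_S-H$ is harmonic on $\Lambda\setminus S$ and nonpositive on $\partial\Lambda$. So it is at most $Cn/L$ on all of $\Lambda$, and the first term is at most $CNn/L$. The second is at most $C\sum_\Lambda\eta^{1-\kappa}\le CN(L^2/N)^\kappa$.

The drift is therefore at most $CN(\log K)^{-B-1}$. Since $\theta_*\asymp N\log K$, the bound follows with $\sigma=\sigma_{t\theta_*}$.

It remains to identify the clock. Put $U=\int_0^\infty e^{-s/\theta_*}\,\E g(\eta_s)\,ds$. Since $\frac d{ds}\E\eta_s=\Delta\E g(\eta_s)$, integration by parts gives $\Delta U\ge-\eta_0+\lambda U$, with $\lambda=1/(g^*\theta_*)$. Thus $U\le G_\lambda\eta_0$. By \eqref{green}, $U\le CN\log\log K$ on $\partial\Lambda$. The quantity $1-H_s(0)$ is a fixed average of the values of $g(\eta_s)$ on $\partial\Lambda$. Therefore
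\[
\E|t\theta_*-\sigma|\le e^t\max_{\partial\Lambda}U=o(\theta_*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hs}]
The total mass is bounded, so we may take $F\in C_c^\infty$. For large $n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\ip{F(\cdot/n)}f^2\le Cn^{d-2}\|f\|_{-1}^2 .
\end{equation}
Apply this to $f=\eta_{t\theta_*}-z_\sigma$, and use Proposition \ref{p.energy} and Lemma \ref{l.obstacle}. The lemma holds for every admissible sequence $s_n$, so it holds in probability for $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.rest}]
Write $\eta=\eta_{t\theta_*}$. By Lemma \ref{l.obstacle}, $z_\sigma=0$ w.h.p. Hence $\|\eta\|_{-1}^2=O(\epsilon_nK^2n^{d+2})$ in probability.

Let $d\ge3$. By Lemma \ref{l.transfer}, $\eta\le CK$ w.h.p. Given $x$ and $r\ge1$, let $f$ be the uniform probability on the sites of $x+B_r$. Then $G(x,y)\le C\,Gf(y)$ for $|x-y|\ge r$, and $\|f\|_{-1}^2\le Cr^{2-d}$. It follows that
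\[
G\eta(x)\le CKr^2+Cr^{1-d/2}\|\eta\|_{-1}.
\]
With $r=\max\{1,n\epsilon_n^{1/(d+2)}\}$, we get $\|G\eta\|_\infty/(n^2K)=O(n^{-2}+\epsilon_n^{2/(d+2)})$ in probability. This suffices if $m=0$. If $m<0$, take $B$ large.

Let $d=2$, so that $m<0$. By \eqref{dual}, the number of particles in $B_{2Rn}$ is $O(N(\log K)^{-B/2})$ in probability. This is $o(NA^m)$ for large $B$.

To treat the other sites, let $\Lambda'=B_{N^6}\cap\Z^2$. No particle leaves $\Lambda'$ before time $t\theta_*$, w.h.p. Let $h$ be the probability of hitting $B_{Rn}$ before leaving $\Lambda'$, and put $\phi=\Phi(2N)h$. Then $\mc R^+=0$ on $\Lambda'$. For $|x|>2Rn$ we have $h(x)\le1-c/\log N$ by \cite[Section 6.4]{LL}. Since $A^m\le(\log N)^{-2}$, this gives $\phi(x)\le\Phi(A/2)$.

Apply \eqref{up} on $\Lambda'$, with $\ell=A$ outside $B_{2Rn}$ and $\ell=\infty$ inside. By \eqref{conc}, $\sum_{|x|>2Rn}(\eta(x)-A)_+\to0$ in probability.
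\end{proof}

\section{The discrete fast diffusion equation}\label{s.disc}

\subsection*{Maximum principle and scaling}
The function $\Phi$ is Lipschitz on $[A,\infty)$. After extending it linearly below $A$, \eqref{ode} has a unique global solution with $w_t\in\ell^1$, and $\sum_xw_t(x)$ is constant. The difference $y$ of two bounded solutions solves $\dot y=\Delta(ay)$ with $a\ge0$ bounded, and this equation preserves nonnegativity. So solutions are ordered as their initial data are. In particular $v_t\ge A$, and $\|v_t\|_\infty$ is nonincreasing.

For $\mu>1$, the function $\mu v_{\mu^{m-1}t}$ is a solution with larger initial datum. As in \cite{BC2}, we deduce that
\begin{equation}\label{AB}
v_s\ge(s/t)^{1/(1-m)}v_t\quad(0<s\le t),\qquad\dot v_t\le\frac{v_t}{(1-m)t}.
\end{equation}

\subsection*{The potential estimate}
Fix $t>0$ and put
\[
W=\frac1t\int_0^t\big(\Phi(v_s)-\Phi(A)\big)\,ds .
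\]
Then $0\le W\in\ell^1$ and $-\Delta W=(w_0-w_t)/t\le w_0/t$. With $c_0=2^{-1/(1-m)}$, \eqref{AB} gives
\begin{equation}\label{Wlow}
W\ge\tfrac12\big(\Phi(c_0v_t)-\Phi(A)\big),\qquad\text{and}\qquad W\ge\log(v_t/A)-1\ \text{ if }m=0 .
\end{equation}
For $d\ge3$ we have $W\le Gw_0/t$. We shall also use
\begin{equation}\label{interp}
\|Gw\|_\infty\le C\|w\|_q^{2q/d}\,\|w\|_\infty^{1-2q/d},\qquad1\le q<d/2 .
\end{equation}
This follows by splitting the convolution at the radius $(\|w\|_q/\|w\|_\infty)^{q/d}\ge1$.

For $d=2$ and $m\le0$ we have $W\le G_\lambda w_0/t+\lambda G_\lambda W$. Since
\[
\Phi(v)-\Phi(A)\le A^m\log(v/A)\le A^m\sqrt{w/A},
\]
we have $\|W\|_2\le A^m\sqrt{N/A}$. By \eqref{green}, $\|G_\lambda\|_q^q\le C_q/\lambda$ for $1\le q<\infty$. Hence $\lambda G_\lambda W\le CA^m\sqrt{\lambda N/A}$. We choose $\lambda=c_1A/N$ with $c_1$ a small constant, so that
\begin{equation}\label{Wup}
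W\le\frac{G_\lambda w_0}t+\frac14\big(\Phi(2A)-\Phi(A)\big).
\end{equation}
All these estimates can be restarted at any time.

\begin{proof}[Proof of Lemma \ref{l.decay}]
We may assume $w_0\ne0$.

\emph{Case} (a). Here $1<p<d/2$. By \eqref{Wlow}, $w_t\le CA+C(Gw_0/t)^{1/m}$. Put $Y_0=(A^{p-1}N)^{1/p}$, so that $\|\min(w_t,CA)\|_p\le CY_0$. The Hardy--Littlewood--Sobolev inequality and \eqref{interp} give
\[
\|Gw_0\|_{p/m}\le C\|w_0\|_p,\qquad\|Gw_0\|_\infty\le C\|w_0\|_p^{1-m}\|w_0\|_\infty^m .
\]
So there are constants $C_1,C_2$ such that, if $\|w_0\|_p\le Y$ and $t=C_2Y^{1-m}$, then
\[
\|w_t\|_p\le C_1Y_0+\tfrac14Y,\qquad\|w_t\|_\infty\le C_1A+\tfrac14\|w_0\|_\infty .
\]
As long as $Y\ge4C_1Y_0$, each step halves $Y$. The durations form a geometric series, so $\|w\|_p\le4C_1Y_0$ after a time at most $C\|w_0\|_p^{1-m}$. Then $O(\log N)$ steps with $Y=4C_1Y_0$ bring $\|w\|_\infty$ from at most $N$ down to $CA$. Finally $Y_0^{1-m}=(A^{p-1}N)^{2/d}$.

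\emph{Case} (b). By \eqref{Wlow}, $v_t\le eA\exp(Gw_0/t)$. Thus $v\le eAH$ at time $\|Gw_0\|_\infty/\log H$. At that time \eqref{interp} with $q=1$ gives $\|Gw\|_\infty\le C(AH)^{1-2/d}N^{2/d}$. Apply the first bound once more.

\emph{Cases} (c) \emph{and} (d). We have $\Phi(2A)-\Phi(A)=cA^m$. For $d=2$ we also have $G_\lambda w_0\le C\|w_0\|_1\log N$. In both cases the hypothesis on $t$ therefore gives $W\le\frac12(\Phi(2A)-\Phi(A))$. By \eqref{Wlow}, $c_0v_t\le2A$.

\emph{Case} (e). Take $t=\|w_0\|_1/4\pi+\delta N/2$ and $X=G_\lambda w_0/t$. By \eqref{Wlow} and \eqref{Wup},
\begin{equation}\label{exp}
v_t\le CAe^X .
\end{equation}
Put $q=1+\pi\delta$. Then
\[
\frac{q\|w_0\|_1}t\le\varrho:=\frac{4\pi q}{1+2\pi\delta}<4\pi .
\]
Following \cite{BM}, we apply Jensen's inequality with the probability $w_0/\|w_0\|_1$ and obtain
\[
\sum_x\big(e^{qX(x)}-1\big)\le\sum_x\big(e^{\varrho G_\lambda(x)}-1\big)\le\frac C\lambda .
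\]
For the last bound, use \eqref{green} and $\varrho/2\pi<2$ on $|x|\le\lambda^{-1/2}$, and $e^{\varrho G_\lambda}-1\le CG_\lambda$ elsewhere.

By \eqref{exp}, $w_t^q\le CA^{q-1}w_t$ where $X\le1$, and $w_t^q\le CA^q(e^{qX}-1)$ where $X>1$. Hence $\|w_t\|_q^q\le CA^q/\lambda$. H\"older's inequality gives
\[
\|G_\lambda w_t\|_\infty\le CA/\lambda\le CN .
\]
Now restart at time $t$, and use \eqref{exp} over a further interval of length $\delta N/2$.
\end{proof}

\section{Comments and generalizations}\label{s.comments}

The exponent $m=-1$ is the natural end of the range for nondecreasing rates. For such rates $\nu_\phi$ is log-concave, so its variance is at most that of the geometric law with the same mean $\rho$. The diffusivity $d\phi/d\rho=\phi/\mathrm{Var}(\xi)$ is then at least $\phi/(\rho(1+\rho))$. Exponents $m<-1$ would require rates that are not monotone, and we do not treat them.

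At the endpoint, which contains the model of \cite{HJV}, the occupation numbers no longer concentrate and Lemma \ref{l.conc} fails. For $d\ge2$, Theorem \ref{t.hs} still gives the evolution of the cloud and the time $T_*\theta_*$ at which it vanishes macroscopically. We expect $\tau\sim T_*\theta_*$ there as well, but we have not proved it. The case $d=1$, $m=-1$ is not covered.

We have considered only finite mass. For $m\le0$, solutions with non-integrable data depend on the decay of $u_0$ at infinity, and the particle limit is open in that setting. It would also be interesting to find the size of the fluctuations of $\tau$, and to extend Theorem \ref{t.hydro} in the plane to initial measures without a density.

\end{document}
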